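\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,bm}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\n{{\bm n}}
\def\rr{{\bm r}}
\def\g{\gamma}
\def\G{\Gamma}
\def\D{\Delta}
\def\e{\varepsilon}
\def\Ln{\mathcal{L}_{\bm n}}
\def\Np{\mathcal{N}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Exact order of the $L_p$-error of interpolation]{On the exact order of the $L_p$-error of interpolation on the Lissajous-Chebyshev nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of the weighted $L_p$-error of polynomial interpolation on the Lissajous-Chebyshev nodes for classes of functions with derivatives of bounded Hardy-Krause variation. This is done in every dimension, for all $0<p<\infty$, and for arbitrary ratios of the degrees. In $L_1$, one logarithm is necessary and sufficient, whereas the known bivariate estimate contains two. If only the variation along coordinate lines is bounded, then one logarithm is not enough, and we determine the exact factor. We also prove a sharp uniform estimate and show that one logarithm suffices for bivariate functions with jumps along algebraic curves.
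\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, $J=[-1,1]$, and $\T=\R/2\pi\Z$. By $B(D)$ we denote the set of bounded Borel functions on $D$, and by $\Np^d$ the set of all $\n\in\N^d$ with pairwise relatively prime entries. For $f\in B(J^d)$, put
$$
f^*(t)=f(\cos t_1,\dots,\cos t_d),\qquad \|f\|_{p,w}=\|f^*\|_p,
$$
where tori carry the normalized Lebesgue measure. Thus $\|\cdot\|_{p,w}$ is the $L_p$-(quasi-)norm with the Chebyshev weight. We study the error of the Lagrange polynomial $\Ln f$ that interpolates $f$ on the Lissajous-Chebyshev nodes
$$
{\rm LC}_\n=\Big\{\Big(\cos\frac{\pi k_1}{n_1},\dots,\cos\frac{\pi k_d}{n_d}\Big):\ 0\le k_j\le n_j,\ k_1\equiv\dots\equiv k_d \!\!\pmod 2\Big\}.
$$

For $\n=(n,n+1)$ these are the Padua points~\cite{BCDVX}. The general scheme is due to Erb~\cite{E} for $d=2$ and to Dencker and Erb~\cite{DE} for any $d$. Its Lebesgue constant has the order $\prod_j\log(n_j+1)$, see~\cite{DEKL} and, for bivariate asymptotics,~\cite{KL21}. Mean convergence for continuous bivariate functions was proved in~\cite{E}.

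Functions of bounded variation were considered by Kolomoitsev, Lomako, and Prestin~\cite{KLP}, who built on results for equidistant and tensor product grids~\cite{PT,PX}. Their main result~\cite[Theorem~4.2]{KLP} reads as follows:

\smallskip
\noindent\emph{if $\n=(m,n)\in\Np^2$, $1\le p<\infty$, and $\partial_1^r\partial_2^sf^*$ has bounded Hardy-Krause variation, then}
\begin{equation}\label{klp}
\|f-\Ln f\|_{p,w}\le CK_p\Big(\frac{\mathcal V_1}{m^{r+1/p}}+\frac{\mathcal V_2}{n^{s+1/p}}+\frac{\mathcal H}{m^{r+1/p}n^{s+1/p}}\Big),
\end{equation}
\emph{where $K_1=\log(m+1)\log(n+1)$ and $K_p=1$ for $p>1$.}
\smallskip

\noindent Here $\mathcal V_1$ is the $L_p$-norm in $t_2$ of the variation of $\partial_1^rf^*(\cdot,t_2)$, the quantity $\mathcal V_2$ is defined symmetrically, and $\mathcal H$ is the mixed variation of $\partial_1^r\partial_2^sf^*$. Later, two-sided estimates for sampling operators were obtained on the circle~\cite{KL23,K26}, on $\R^d$~\cite{K25}, and, for $1<p<\infty$, on an interval~\cite{ACK}. To our knowledge, \eqref{klp} has not been improved or extended to $d\ge3$.

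In this paper, we show that, for every $d\ge2$, the worst error over the class of functions whose derivatives $\partial_j^{r_j}f^*$ have bounded Hardy-Krause variation has the exact order
\begin{equation}\label{eps}
\sum_{j=1}^d n_j^{-r_j}\e_p(n_j),\qquad
\e_p(n)=\begin{cases} n^{-1},&0<p<1,\\ n^{-1}\log(n+1),&p=1,\\ n^{-1/p},&1<p<\infty.\end{cases}
\end{equation}
In particular, for the Padua points and $r=s=0$, the bound $n^{-1}\log^2n$ given by~\eqref{klp} in $L_1$ is replaced by the optimal $n^{-1}\log n$.

It is natural to ask whether~\eqref{eps} remains valid when only the variation along coordinate lines is bounded. This is true for $p>1$ and false for $p=1$. In the latter case the exact logarithmic factor is
$$
\log (n_1+1)+\log^2(n_2+1)+\dots+\log^d(n_d+1),\qquad n_1\ge\dots\ge n_d.
$$

The key point is a weak type estimate for polyhedral partial sums in a mixed norm. We split $f^*$ into a polynomial of low degree and $d$ remainders. The $j$th remainder is measured in $L_1$ with respect to $t_j$ and in $L_q$, $q>1$, with respect to the other variables, so that only $t_j$ produces a logarithm. The passage to the tensor product grid and to de la Vall\'ee-Poussin means is taken from~\cite{KLP}. The reduction of polyhedral sums to the theorem of M.~Riesz is classical. Hardy's inequality, which gives our lower bounds, was applied to polyhedral Lebesgue constants, e.g., in~\cite{KL18}.

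Section~2 contains a general estimate for linear projections. Section~3 introduces the interpolation operator and the variations that we use. The main results are stated in Section~4 and proved in Section~5.

\section{A general estimate of the error of approximation by projections}

Let $\rr\in\Z_+^d$, $\n\in\N^d$, and $\D_{u,j}F(t)=F(t+ue_j)-F(t)$. We write $F\in B^\rr$ if $F\in B(\T^d)$ and, for each $j$ with $r_j\ge1$, there is a function $\partial_j^{r_j}F\in B(\T^d)$ of which $F$ is an $r_j$-fold indefinite integral on every line parallel to $e_j$. We put $\partial_j^0F=F$. Unless stated otherwise, positive constants $c$, $C$ and the constants in $\asymp$ depend only on $d$, $\rr$, and the exponents $p$, $q$.

We call a seminorm $\|\cdot\|_Y$ on $B(\T^d)$, possibly infinite, \emph{admissible} if it is translation invariant and is the supremum of a family of seminorms, each involving the values of a function at finitely many points. Then Minkowski's inequality gives
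\begin{equation}\label{mink}
\Big\|\int F(\cdot+u)\,d\mu(u)\Big\|_Y\le\|\mu\|\,\|F\|_Y
\end{equation}
for every finite signed measure $\mu$.

Fix a real Schwartz function $\psi$ on $\R$ with $\int\psi=1$ whose Fourier transform is supported in $(-1/2,1/2)$. We use the Jackson-Stechkin type operators
$$
A_jF(t)=\sum_{l=1}^{r_j+1}(-1)^{l+1}\binom{r_j+1}{l}\int_\R F\Big(t+\frac{lu}{n_j}e_j\Big)\psi(u)\,du,\qquad A=A_1\cdots A_d .
$$

\begin{theorem}\label{thgen}
Let $F\in B^\rr$ and $h_j=A_1\cdots A_{j-1}(F-A_jF)$. If a linear operator $L$ reproduces the trigonometric polynomials of degree less than $n_j/2$ in each $t_j$, then
\begin{equation}\label{dec}
F-LF=\sum_{j=1}^d(h_j-Lh_j).
\end{equation}
For every admissible seminorm, we have $\|h_j\|_Y\le C\|F\|_Y$ and
\begin{equation}\label{jack}
\|h_j\|_Y\le Cn_j^{-r_j}\sup_{0\le u\le1/n_j}\|\D_{u,j}\partial_j^{r_j}F\|_Y,
\end{equation}
where $C$ does not depend on $Y$.
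\end{theorem}

\begin{proof}
The operator $A_j$ is the convolution in $t_j$ with a polynomial of degree less than $n_j/2$. Hence $LAF=AF$, and~\eqref{dec} follows from $F-AF=\sum_jh_j$. By~\eqref{mink}, all $A_i$ are bounded in $Y$. Further,
$$
F-A_jF=(-1)^{r_j+1}\int_\R\D_{u/n_j,j}^{r_j+1}F\;\psi(u)\,du,
$$
and $\D_{u/n_j,j}^{r_j+1}F$ is an $r_j$-fold integral of translates of $\D_{u/n_j,j}\partial_j^{r_j}F$ over intervals of length $|u|/n_j$. The last difference is a sum of at most $1+|u|$ translated differences with step at most $1/n_j$. Since $\int|u|^{r_j}(1+|u|)|\psi(u)|du<\infty$, we get~\eqref{jack}.
\end{proof}

\section{Preliminary results and notation}

For $\g\in\Z^d$, we always write $\xi=(\g_1/n_1,\dots,\g_d/n_d)$. Put
$$
\Omega=\{\xi\in\R^d:\ |\xi_i|+|\xi_j|<1\ \text{for all}\ i\ne j\},\qquad \G=\{\g\in\Z^d:\ \xi\in\Omega\}.
$$
Let $\Pi_\n$ be spanned by the products $\prod_j\cos(\g_j\arccos x_j)$, where $\g\in(\G\cap\Z_+^d)\cup\{n_de_d\}$.

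\begin{proposition}[See~\cite{DE,E}]
Let $\n\in\Np^d$. For every $f\in B(J^d)$, there is exactly one polynomial $\Ln f\in\Pi_\n$ that agrees with $f$ on ${\rm LC}_\n$.
\end{proposition}

Let $G_j=\{\pi k/n_j:k\in\Z\}\subset\T$ and $G=G_1\times\dots\times G_d$. Let $X$ be the subgroup of $G$ on which all indices $k_j$ have the same parity, so that $|X|=2n_1\cdots n_d=2^{1-d}|G|$. Norms $\ell_p$ on finite sets are taken with the normalized counting measure. For $F\in B(\T^d)$, put
$$
c_\g(F)=\frac1{|X|}\sum_{y\in X}F(y)e^{-i\g\cdot y},\qquad L^0F(t)=\sum_{\g\in\G}c_\g(F)e^{i\g\cdot t},
$$
$$
LF(t)=L^0F(t)+c_{n_de_d}(F)\cos n_dt_d .
$$

\begin{lemma}
The operator $L$ reproduces all polynomials with spectrum in $\G$, and $(\Ln f)^*=Lf^*$.
\end{lemma}

\begin{proof}
The function $e^{i\g\cdot t}$ equals $1$ on $X$ if and only if $\xi$ is an integer vector with an even sum of entries. An integer vector in $\Omega-\Omega$ is $0$ or $\pm e_j$, and the only integer vector in $\Omega-e_d$ is $-e_d$. Also, $\cos n_dt_d=e^{in_dt_d}$ on $X$. Thus $e^{i\g\cdot t}$, $\g\in\G$, and $\cos n_dt_d$ are orthonormal in $\ell_2(X)$, and $L$ reproduces their span. This span contains $(\Ln f)^*$, which agrees with $f^*$ on $X$.
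\end{proof}

The last term of $LF$ will enter only through the bound
\begin{equation}\label{nyq}
\|LF-L^0F\|_\infty\le\|F\|_{\ell_1(X)}.
\end{equation}
We may therefore relabel the coordinates in the proofs.

Given $j$, write $t=(t_j,t')$ and $G'=\prod_{i\ne j}G_i$. For $1\le p\le q<\infty$, we define the admissible norms
$$
[F]_{j,p,q}=\sup_{\tau\in\T^d}\bigg(\frac1{|G_j|}\sum_{y\in G_j}\|F(y+\tau_j,\cdot+\tau')\|_{\ell_q(G')}^p\bigg)^{1/p},\qquad [F]_p=[F]_{j,p,p}.
$$
Averaging over $\tau$ gives $\|F\|_p\le[F]_p\le[F]_{j,p,q}$. Also, $\|F\|_{\ell_1(X)}\le2^{d-1}[F]_1$.

A \emph{partition} is a set of points $a_0<\dots<a_N\le a_0+2\pi$, and $\var u$ is the variation of a periodic function $u$ over a period. Let $\emptyset\ne I\subset\{1,\dots,d\}$. Choose a partition for each $t_i$, $i\in I$, fix the other variables, and add the moduli of the mixed differences of $F$ over all cells. The supremum of these sums over all choices is denoted by $v_I(F)$. Put
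$$
T_j(F)=v_{\{j\}}(F),\qquad H_j(F)=\sum_{I\ni j}v_I(F),\qquad \|F\|_{HK}=\|F\|_\infty+\sum_Iv_I(F).
$$
Thus $T_j(F)$ is the largest variation of $F$ on a line parallel to $e_j$. A function $f$ has bounded Hardy-Krause variation on $J^d$ if and only if all $H_j(f^*)$ are finite. Such functions are Borel~\cite{APST}. We also need the variation
$$
V_{j,p,q}(F)=\sup\bigg(\sum_k\|F(a_{k+1},\cdot+\tau')-F(a_k,\cdot+\tau')\|_{\ell_q(G')}^p\bigg)^{1/p},
$$
where the supremum is over all $\tau'$ and all partitions.

On a product of $d$ partitions with lowest point $a$, summation of the mixed differences gives
\begin{equation}\label{rep}
F=F(a)+\sum_I\sum_\nu\alpha_{I,\nu}\one_{Q_{I,\nu}},\qquad \sum_\nu|\alpha_{I,\nu}|\le v_I(F),
\end{equation}
where each $Q_{I,\nu}$ has the form $\{t:\ t_i\ge b_i,\ i\in I\}$.

\begin{lemma}\label{lemvar}
For $0\le u\le1/n_j$, we have
$$
[\D_{u,j}F]_{j,p,q}\le n_j^{-1/p}V_{j,p,q}(F),\qquad \|\D_{u,j}F\|_{HK}\le3H_j(F).
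$$
Moreover, $V_{j,p,p}(F)\le T_j(F)$ and $V_{j,p,q}(F)\le H_j(F)$.
\end{lemma}

\begin{proof}
The first inequality holds because the arcs $[y+\tau_j,y+\tau_j+u]$, $y\in G_j$, are disjoint. For the second one, note that $\|\D_{u,j}F\|_\infty\le T_j(F)$. In addition, $v_I(\D_{u,j}F)$ is at most $2v_I(F)$ if $j\in I$, and at most $v_{I\cup\{j\}}(F)$ otherwise. The third inequality follows by changing the order of summation. For the last one, apply~\eqref{rep} on $\{a_k\}\times(G'+\tau')$. The terms with $j\notin I$ do not depend on $t_j$, and each of the other indicators contributes at most $1$.
\end{proof}

\section{Main results}

Throughout this section, $\n\in\Np^d$, $\rr\in\Z_+^d$, and $f^*\in B^\rr$. The quantity $\e_p(n)$ is defined in~\eqref{eps}.

\begin{theorem}\label{thHK}
Let $0<p<\infty$ and $M_1,\dots,M_d\ge0$. Then
$$
\sup\big\{\|f-\Ln f\|_{p,w}:\ H_j(\partial_j^{r_j}f^*)\le M_j,\ j=1,\dots,d\big\}\asymp\sum_{j=1}^dM_jn_j^{-r_j}\e_p(n_j).
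$$
\end{theorem}

The upper estimate holds under a weaker assumption, in which mixed differences do not appear.

\begin{theorem}\label{thV}
Let $0<p<\infty$ and $\bar p=\max(p,1)$. Put $q=p$ if $p>1$, and take any $q\in(1,\infty)$ if $p\le1$. Then
$$
\|f-\Ln f\|_{p,w}\le C\sum_{j=1}^dn_j^{-r_j}\e_p(n_j)\,V_{j,\bar p,q}(\partial_j^{r_j}f^*).
$$
In particular, for $p>1$ one may replace $V_{j,p,p}$ by $T_j$.
\end{theorem}

For $d=2$ and $p>1$, this is a variant of Theorems~4.2 and~4.5 in~\cite{KLP}. For $p=1$, we obtain the following estimate in terms of the quantities in~\eqref{klp}.

\begin{corollary}\label{cor}
Let $\n=(m,n)$ and $\rr=(r,s)$. Suppose that $\partial_1^r\partial_2^sf^*$ exists in both orders of differentiation, and let $\mathcal H=v_{\{1,2\}}(\partial_1^r\partial_2^sf^*)$. Then
$$
\|f-\Ln f\|_{1,w}\le C\Big(\frac{\log(m+1)}{m^{r+1}}(\mathcal V_1+\mathcal H)+\frac{\log(n+1)}{n^{s+1}}(\mathcal V_2+\mathcal H)\Big).
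$$
\end{corollary}

\begin{remark}
Corollary~\ref{cor} improves the order given by~\eqref{klp} for every fixed $f$ with $\mathcal V_1,\mathcal V_2>0$. It does not formally contain~\eqref{klp}, which is better for functions concentrated near a few nodes.
\end{remark}

The next theorem shows that for $p=1$ neither $q=1$ nor $T_j$ can be used in Theorem~\ref{thV}.

\begin{theorem}\label{thT}
Let $\Lambda_1(\n)$ be the least constant such that, for all $f$,
$$
\|f-\Ln f\|_{1,w}\le\Lambda_1(\n)\sum_{j=1}^dn_j^{-r_j-1}T_j(\partial_j^{r_j}f^*).
$$
If $n_{(1)}\ge\dots\ge n_{(d)}$ are the entries of $\n$ in decreasing order, then
$$
\Lambda_1(\n)\asymp\sum_{k=1}^d\log^k(n_{(k)}+1).
$$
\end{theorem}

For example, let all $n_j$ be comparable to $n$ and all $r_j=r$. Then the worst $L_1$-error has the order $n^{-r-1}\log n$ if the $H_j$ are bounded, and $n^{-r-1}\log^dn$ if only the $T_j$ are bounded.

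In the uniform norm, logarithms disappear unless one degree is exponentially larger than another. Related results for Fourier partial sums can be found in~\cite{TT}.

\begin{theorem}\label{thinf}
Let $\Lambda_\infty(\n)$ be the least constant such that, for all $f$,
$$
\|f-\Ln f\|_{\infty}\le\Lambda_\infty(\n)\sum_{j=1}^dn_j^{-r_j}H_j(\partial_j^{r_j}f^*).
$$
Then $\Lambda_\infty(\n)\asymp1+(\log n_{(1)})/n_{(d)}$.
\end{theorem}

The indicator of a disc has infinite Hardy-Krause variation. Nevertheless, one logarithm suffices for it. Recall that a set is semialgebraic if it is described by finitely many polynomial equations and inequalities.

\begin{theorem}\label{thalg}
Let $d=2$ and $f=g\one_U$, where $g$ is a Lipschitz function and $U\subset J^2$ is semialgebraic. Then, with $n=\min(n_1,n_2)$,
$$
\|f-\Ln f\|_{1,w}\le C(f)\,n^{-1}\log(n+1).
$$
This order cannot be improved.
\end{theorem}

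\section{Proofs of the main results}

\subsection{Polyhedral partial sums in mixed norms}

Denote $N_{j,q}F(t_j)=\|F(t_j,\cdot)\|_{L_q(\T^{d-1})}$. A \emph{half-space} is a set $\{\g\in\Z^d:\g\cdot v\ge b\}$ with $v\in\Z^d\setminus\{0\}$ and $b\in\Z$. Every strict or non-strict linear inequality for $\xi$ with rational coefficients defines a half-space. In this subsection, $F$ is a trigonometric polynomial.

\begin{lemma}\label{lemhalf}
Let $P$ be the Fourier projection onto a half-space, and let $1<q<\infty$.

1) We have $\|PF\|_q\le Cq^2(q-1)^{-1}\|F\|_q$ with an absolute constant $C$.

2) If $v_j\ne0$, then $|\{N_{j,q}PF>\lambda\}|\le C_q\lambda^{-1}\|N_{j,q}F\|_1$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Let $P_b$ be the projection onto the frequencies $\ge b$ on $\T$. It sends the function $s\mapsto F(t+sv)$ to $s\mapsto PF(t+sv)$. The theorem of M.~Riesz~\cite[Ch.~VII]{Z} and integration in $t$ give~1).

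By Fubini's theorem, $P_0$ is bounded on $L_q(\T;L_q)$. Hence it is of weak type $(1,1)$ on $L_q$-valued functions by the vector-valued Calder\'on-Zygmund theorem (see~\cite{BCP}; the periodic case is the same). By modulation, this holds for $P_b$ with the same constant. Apply it to $s\mapsto F(sv_j,\cdot+sv')\in L_q(\T^{d-1})$. The norms of this function and of its image are $N_{j,q}F(sv_j)$ and $N_{j,q}PF(sv_j)$. Since $s\mapsto sv_j$ preserves the measure on $\T$, we obtain~2).
\end{proof}

For $1\le k\le d$, let $\G_k=\{\g\in\Z^k:(\g,0)\in\G\}$. Let $S_k$ be the Fourier projection onto $\G_k$ on $\T^k$, and put $S=S_d$. A point of $\G_k$ has at most one coordinate with $|\xi_i|\ge1/2$. Therefore $\G_k$ is the disjoint union of the sets
\begin{equation}\label{pyr}
\begin{gathered}
\{|\xi_l|<1/2\ \text{for all}\ l\},\\
\{1/2\le\sigma\xi_i<1,\ |\xi_l|<1-\sigma\xi_i\ \text{for all}\ l\ne i\},\quad 1\le i\le k,\ \sigma=\pm1.
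\end{gathered}
\end{equation}

\begin{lemma}\label{lemS}
1) For $1<p<\infty$, we have $\|S_kF\|_p\le C(p^2/(p-1))^k\|F\|_p$, where $C$ depends only on $d$.

2) For $0<p\le1<q<\infty$ and every $j$, we have $\|SF\|_p\le Cn_j\e_p(n_j)\|N_{j,q}F\|_1$.
\end{lemma}

\begin{proof}
The indicator of the second set in~\eqref{pyr} equals
$$
(\one_{\sigma\xi_i\ge1/2}-\one_{\sigma\xi_i\ge1})\prod_{l\ne i}(\one_{\xi_l>\sigma\xi_i-1}-\one_{\xi_l\ge1-\sigma\xi_i}).
$$
This is a product of $k$ differences of indicators of half-spaces, and so is the indicator of the first set. Thus 1) follows from Lemma~\ref{lemhalf}.

To prove 2), split $\{\g':(0,\g')\in\G\}$ into sets $\Theta_{l,\sigma}$. Here $l\ne j$ is the first index at which $|\xi_l|$ is maximal, and $\sigma=1$ if $\xi_l\ge0$, $\sigma=-1$ otherwise. Then
\begin{equation}\label{cones}
\one_\G(\g)=\sum_{l,\sigma}\one_{\Theta_{l,\sigma}}(\g')\big(\one_{\xi_j>\sigma\xi_l-1}-\one_{\xi_j\ge1-\sigma\xi_l}\big).
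\end{equation}
Each $\Theta_{l,\sigma}$ is an intersection of boundedly many half-spaces in $\Z^{d-1}$. By item 1 of Lemma~\ref{lemhalf}, the corresponding projection increases $N_{j,q}$ pointwise by at most a constant factor. Item 2 applies to the two remaining half-spaces in~\eqref{cones}. Hence, for $\varphi=N_{j,q}SF$ and $a=C\|N_{j,q}F\|_1$,
$$
|\{\varphi>\lambda\}|\le\min(1,a/\lambda),\qquad\lambda>0.
$$
Next, $\G$ has $2n_j-1$ sections $\g_j={\rm const}$, each an intersection of boundedly many half-spaces. The Fourier coefficients of $F$ with respect to $t_j$ have $L_q$-norms at most $\|N_{j,q}F\|_1$. Thus $\varphi\le n_ja$, after enlarging $C$. Integrating the distribution function, we get $\|\varphi\|_1\le a(1+\log n_j)$, and $\|\varphi\|_p\le a(1-p)^{-1/p}$ for $p<1$. It remains to note that $\|SF\|_p\le\|\varphi\|_p$.
\end{proof}

\subsection{Marcinkiewicz-Zygmund type inequalities}

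Let $E_k$ denote the mean over $t_{k+1},\dots,t_d$. In particular, $E_d$ is the identity.

\begin{lemma}\label{lemMZ}
Let $h\in B(\T^d)$.

1) If $h$ depends only on $t_1,\dots,t_k$ and $1<p<\infty$, then $\|Lh\|_p\le C(p^2/(p-1))^k[h]_p$, where $C$ depends only on $d$.

2) If $0<p\le1<q<\infty$, then $\|Lh\|_p\le Cn_j\e_p(n_j)[h]_{j,1,q}$.
\end{lemma}

\begin{proof}
Let $\mathcal K_n$ be the de la Vall\'ee-Poussin kernel. Its Fourier coefficients equal $1$ for $|\nu|\le n$, and $|\mathcal K_n(s)|\le Cn(1+n|s|)^{-2}$ for $|s|\le\pi$. Put
$$
Wh(t)=\frac1{|X|}\sum_{y\in X}h(y)\prod_{i=1}^d\mathcal K_{n_i}(t_i-y_i),
$$
so that $L^0h=SWh$. The means of $|\mathcal K_{n_i}|$ over $\T$ and over any translate of $G_i$ are bounded. By Schur's test and Minkowski's inequality,
$$
\|Wh\|_p\le C[h]_p\quad(p\ge1),\qquad\|N_{j,q}Wh\|_1\le C[h]_{j,1,q},
$$
where $C$ depends only on $d$. Now 2) follows from Lemma~\ref{lemS} and~\eqref{nyq}.

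In case 1), both $h$ and $X$ are invariant under the shifts by $2\pi e_i/n_i$, $i>k$. So $c_\g(h)=0$ unless $n_i$ divides $\g_i$ for all $i>k$. For $\g\in\G$ this forces $\g_i=0$. Thus $L^0h=S_kE_kWh$, and we conclude in the same way.
\end{proof}

\begin{lemma}\label{leminf}
We have $\|Lh\|_\infty\le C\big(1+(\log n_{(1)})/n_{(d)}\big)\|h\|_{HK}$.
\end{lemma}

\begin{proof}
By~\eqref{nyq} and~\eqref{rep} on $G$, it suffices to estimate $L^0h$ for $h=\prod_iu_i(t_i)$, where the $u_i$ are indicators of arcs. Write $u_i=g_i+b_i$, where $g_i=A_iu_i$ and $A_i$ is taken with $r_i=0$. By~\eqref{jack} and Lemma~\ref{lemvar}, $\sum_{y\in G_i}|b_i(y)|\le C$. The polynomial $g_i$ has degree less than $n_i/2$ and is an integral of translates of $u_i$ against $\psi$. Hence $|\widehat g_i(\nu)|\le C/|\nu|$, and the symmetric Fourier partial sums of $g_i$ are uniformly bounded.

Expanding the product, we reduce the problem to the functions
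$$
h=\prod_{i\in I}\one_{\{z_i\}}(t_i)\prod_{i\notin I}g_i(t_i),\qquad z_i\in G_i.
$$
If $I=\emptyset$, then $L^0h=h$. Let $I\ne\emptyset$. We may assume that the indices of all $z_i$ have the same parity $\kappa$, since otherwise $h=0$ on $X$. Then $c_\g(h)=\frac12\prod_ia_i(\g_i)$, where
$$
a_i(\nu)=\frac{e^{-i\nu z_i}}{n_i}\quad(i\in I),\qquad a_i(\nu)=\sum_{\mu\in\Z}(-1)^{\mu\kappa}\,\widehat g_i(\nu+\mu n_i)\quad(i\notin I).
$$
For $i\notin I$, we have $a_i(\nu)=\widehat g_i(\nu)$ if $|\nu|<n_i/2$, and $|a_i(\nu)|\le C/(n_i-|\nu|)$ if $n_i/2\le|\nu|<n_i$.

For $0<\eta\le1/2$, put $s_l(\eta)=\sum_{|\nu|<\eta n_l}a_l(\nu)e^{i\nu t_l}$. Then $|s_l(\eta)|\le C$ for all $l$, and $|s_l(\eta)|\le2\eta+1/n_l$ for $l\in I$. By~\eqref{pyr},
$$
|L^0h(t)|\le\prod_l|s_l(1/2)|+\sum_{i=1}^d\ \sum_{n_i/2\le|\nu|<n_i}|a_i(\nu)|\prod_{l\ne i}\big|s_l(1-|\nu|/n_i)\big|.
$$
The first term and the terms with $i\in I$ are bounded. If $i\notin I$, we choose $l\in I$ and estimate the inner sum by
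$$
C\sum_{1\le\mu\le n_i/2}\frac1\mu\Big(\frac{2\mu}{n_i}+\frac1{n_l}\Big)\le C\Big(1+\frac{\log n_i}{n_l}\Big).\qedhere
$$
\end{proof}

\subsection{Estimates from below}

Fix a smooth even function $\beta$ supported in $(-1,1)$, with $0\le\beta\le1=\beta(0)$. All test functions below are even in each variable, and so have the form $f^*$. The functions
\begin{equation}\label{zero}
\sum_{\sigma=\pm1}\sum_{\nu\in\Z}\beta\Big(n_j(t_j-2\pi\nu)+\frac{\sigma\pi}2\Big)\qquad\text{and}\qquad n_j^{-1}\sin^2n_jt_j
\end{equation}
vanish on $G$, and their $r_j$th derivatives have variation at most $Cn_j^{r_j}$. Their $L_p$-norms, $0<p\le\infty$, have the orders $n_j^{-1/p}$ and $n_j^{-1}$, respectively.

To produce logarithms, we use Hardy's inequality~\cite[Ch.~11]{Du}: if $u\in L_1(\R)$ and $\widehat u=0$ on $(-\infty,0)$, then $\int_0^\infty|\widehat u(a)|a^{-1}da\le C\|u\|_{L_1(\R)}$. Apply it in each variable in turn and change variables. For a Schwartz function $u$ on $\R^k$, we obtain
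\begin{equation}\label{hardy}
\int\frac{|\widehat u(\xi)|}{a_1(\xi)\cdots a_k(\xi)}\,d\xi\le C\|u\|_{L_1(\R^k)},
\end{equation}
whenever $a$ is an affine map with determinant $\pm1$ and all $a_j\ge0$ on the support of $\widehat u$.

\begin{lemma}\label{lemlow}
Let $1\le k\le d$, and let $n=\min(n_1,\dots,n_k)$ be sufficiently large. There is a smooth function $F=f^*$, depending only on $t_1,\dots,t_k$, such that
$$
\sum_{j=1}^dn_j^{-r_j-1}T_j(\partial_j^{r_j}F)\le C,\qquad\|F-LF\|_1\ge c\log^kn.
$$
\end{lemma}

\begin{proof}
We work in $k$ variables. Put $N=n_1\cdots n_k$ and $\n t=(n_1t_1,\dots,n_kt_k)$. Let $R$ be the largest integer with $Q:=R^k+1\le n/8$. Let $P$ consist of the points $(2\pi\kappa_j/n_j)_{j=1}^k$, where $\kappa\in\Z^k$ satisfies
$$
n_j/8\le\kappa_j\le3n_j/8,\qquad\kappa_1+R\kappa_2+\dots+R^{k-1}\kappa_k\equiv0\pmod Q.
$$
Since $R$ is invertible modulo $Q$, each line parallel to $e_j$ contains at most $n_j/Q$ points of $P$, and $|P|\asymp N/Q$. If two solutions satisfy $\|\kappa-\kappa'\|_\infty<R$, then $|\sum_jR^{j-1}(\kappa_j-\kappa_j')|<Q$. Hence this sum is zero, and $\kappa=\kappa'$.

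Let $\widetilde P\subset\R^k$ be obtained from $P$ by all sign changes and all shifts by $2\pi\Z^k$. As $P\subset[\pi/4,3\pi/4]^k$, we have $\|\n z-\n z'\|_\infty\ge R$ for distinct $z,z'\in\widetilde P$. Define
$$
F(t)=Q\sum_{z\in\widetilde P}\prod_{j=1}^k\beta(n_j(t_j-z_j)).
$$
Over one period, a line parallel to $e_j$ meets at most $2n_j/Q$ of these bumps. This gives the first assertion. Also, $\|F\|_1+\|F\|_{\ell_1(X)}\le C$. By~\eqref{nyq}, it remains to prove that $\|L^0F\|_1\ge c\log^kn$, where
$$
L^0F(t)=\frac Q{2N}\sum_{z'\in\widetilde P\cap[0,2\pi)^k}\ \sum_{\g\in\G_k}e^{i\g\cdot(t-z')}.
$$

Take a Schwartz function $\Phi$ on $\R^k$ with $\Phi(0)=1$ and $\widehat\Phi$ supported in $[-1,1]^k$. Put $\rho=\delta R$ and $\Phi_z(t)=\Phi(\n(t-z)/\rho)$. By the separation of $\widetilde P$, we can fix a small $\delta>0$, depending only on $\Phi$, such that
\begin{equation}\label{sep}
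\sum_{z'\in\widetilde P\setminus\{z\}}|\Phi_z(z')|\le\frac12\quad(z\in P),\qquad\sum_{z\in\widetilde P}|\Phi_z(t)|\le C\quad(t\in\R^k).
\end{equation}
For $z\in P$, define $u_z$ on $\R^k$ by $u_z(\n t)=L^0F(t)\Phi_z(t)$. Periodization and~\eqref{sep} give
\begin{equation}\label{sumu}
\sum_{z\in P}\|u_z\|_{L_1(\R^k)}\le CN\|L^0F\|_1.
\end{equation}

Let $\Omega_k=\{\xi\in\R^k:(\xi,0)\in\Omega\}$ and $\mathcal Q=[-1/\rho,1/\rho]^k$. The function $\widehat u_z$ is supported in $\Omega_k+\mathcal Q$. If $\xi+\mathcal Q\subset\Omega_k$, then frequencies outside $\G_k$ would contribute nothing to $\widehat u_z(\xi)$. So we may extend the sum over $\G_k$ to $\Z^k$, and the Poisson formula and~\eqref{sep} yield
\begin{equation}\label{poisson}
|\widehat u_z(\xi)|=\frac{(2\pi)^kQ}2\bigg|\sum_{z'\in\widetilde P}\Phi_z(z')e^{-i\xi\cdot\n z'}\bigg|\ge\frac Q4.
\end{equation}

Put $a_1=1+2/\rho-\xi_1$ and $a_j=a_1-\xi_j$ for $2\le j\le k$. These functions are nonnegative on $\Omega_k+\mathcal Q$. Consider the region where $5/\rho\le a_j\le a_1\le1/2$ for all $j\le k$. In it, $\xi_1\ge1/2$ and $\xi_1+1/\rho<1$, while for $j\ge2$
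$$
0\le\xi_j\le\frac12-\frac5\rho,\qquad\xi_1+\xi_j+\frac2\rho=1+\frac4\rho-a_j<1.
$$
Hence $\xi+\mathcal Q\subset\Omega_k$ there. The integral of $(a_1\cdots a_k)^{-1}$ over this region equals $k^{-1}\log^k(\rho/10)$. By~\eqref{hardy} and~\eqref{poisson}, $\|u_z\|_{L_1(\R^k)}\ge cQ\log^kn$. Substituting this into~\eqref{sumu} and using $|P|\asymp N/Q$, we finish the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thHK}--\ref{thinf}}

Let $F=f^*$, and let $h_j$ be as in Theorem~\ref{thgen}. Since the derivatives of a periodic function $u$ have mean zero,
\begin{equation}\label{osc}
\sup_{a,b}|u(a)-u(b)|\le C\var u^{(r)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thV}]
By~\eqref{jack} and Lemma~\ref{lemvar},
\begin{equation}\label{hj}
[h_j]_{j,\bar p,q}\le Cn_j^{-r_j-1/\bar p}\,V_{j,\bar p,q}(\partial_j^{r_j}F).
\end{equation}
Lemma~\ref{lemMZ}, with $k=d$ if $p>1$, gives
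$$
\|h_j\|_p+\|Lh_j\|_p\le Cn_j^{1/\bar p}\e_p(n_j)[h_j]_{j,\bar p,q}.
$$
It remains to apply~\eqref{dec}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $u_k=\partial_1^rF(a_{k+1},\cdot)-\partial_1^rF(a_k,\cdot)$. By~\eqref{osc}, $\|u_k\|_\infty\le\|u_k\|_1+C\var u_k^{(s)}$. Summing over $k$, we get $V_{1,1,2}(\partial_1^rF)\le\mathcal V_1+C\mathcal H$. The second variable is treated in the same way, and Theorem~\ref{thV} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thHK}]
The upper estimate follows from Theorem~\ref{thV} and Lemma~\ref{lemvar}. For the lower one, it suffices to consider each $j$ separately. If $F$ depends only on $t_j$, then $H_j(\partial_j^{r_j}F)=T_j(\partial_j^{r_j}F)$ and $H_i(\partial_i^{r_i}F)=0$ for $i\ne j$. For $p>1$, take a multiple of the first function in~\eqref{zero}, and for $p<1$, of the second. For $p=1$, use Lemma~\ref{lemlow} with $k=1$ if $n_j$ is large, and~\eqref{zero} otherwise.
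\end{proof}

\begin{proof}[Proof of Theorem~\ref{thT}]
Assume that $n_1\ge\dots\ge n_d$. By~\eqref{zero}, $\Lambda_1(\n)\ge c$. Together with Lemma~\ref{lemlow}, this gives $\Lambda_1(\n)\ge c\log^k(n_k+1)$ for every $k$.

For the upper estimate, put $\mathcal E=\sum_jn_j^{-r_j-1}T_j(\partial_j^{r_j}F)$ and $h=\sum_jh_j$. Inequality~\eqref{hj} also holds for $\bar p=q=1$, so $[h]_1\le C\mathcal E$. Write
$$
h=E_0h+\sum_{k=1}^dg_k,\qquad g_k=E_kh-E_{k-1}h.
$$
The function $g_k$ depends only on $t_1,\dots,t_k$, and $[g_k]_1\le C\mathcal E$ by~\eqref{mink}. The seminorm $\sup_u\|\D_{u,k}F\|_\infty$ is admissible. Hence Theorem~\ref{thgen} and~\eqref{osc} give
$$
\|g_k\|_\infty\le\sup_u\|\D_{u,k}h\|_\infty\le C\sup_u\|\D_{u,k}F\|_\infty\le Cn_k^{r_k+1}\mathcal E.
$$
For $p_k=1+1/\log(n_k+2)$, it follows that
$$
[g_k]_{p_k}\le[g_k]_1^{1/p_k}\|g_k\|_\infty^{1-1/p_k}\le C\mathcal E.
$$
By Lemma~\ref{lemMZ}, $\|Lg_k\|_1\le\|Lg_k\|_{p_k}\le C\mathcal E\log^k(n_k+1)$. Since $L$ reproduces the constant $E_0h$, we have $F-LF=\sum_k(g_k-Lg_k)$, and the estimate follows.
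\end{proof}

\begin{proof}[Proof of Theorem~\ref{thinf}]
By~\eqref{jack} and Lemma~\ref{lemvar}, $\|h_j\|_{HK}\le Cn_j^{-r_j}H_j(\partial_j^{r_j}F)$. Thus~\eqref{dec} and Lemma~\ref{leminf} give the upper estimate.

By~\eqref{zero}, $\Lambda_\infty(\n)\ge c$. So we may assume that $n_1=n_{(1)}\ge4$ and $n_2=n_{(d)}$. Put $\kappa=\lfloor n_1/4\rfloor$ and $a=2\pi\kappa/n_1$. Take a smooth even periodic function $u$ that equals $1$ for $|s|\le a$, vanishes for $a+\pi/n_1\le|s|\le\pi$, and satisfies $\var u\le C$ and $\var u^{(r_1)}\le Cn_1^{r_1}$. Let
$$
F(t)=u(t_1)\sum_{\nu\in\Z}\beta(n_2(t_2-2\pi\nu)).
$$
Then $\|F\|_\infty+\sum_jn_j^{-r_j}H_j(\partial_j^{r_j}F)\le C$, and
$$
E_1L^0F(t_1)=\frac1{2n_1n_2}\sum_{|\nu|\le\kappa}\ \sum_{|\g_1|<n_1}e^{i\g_1(t_1-2\pi\nu/n_1)}.
$$
We have $\sum_{|\g_1|<n_1}e^{i\g_1s}=\sin(n_1s)\cot(s/2)-\cos(n_1s)$. Taking $t_1=a+\pi/(2n_1)$, we obtain
$$
\|L^0F\|_\infty\ge\frac1{2n_1n_2}\sum_{\mu=0}^{2\kappa}\cot\frac{(4\mu+1)\pi}{4n_1}\ge\frac{c\log n_1-C}{n_2}.
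$$
By~\eqref{nyq}, $\Lambda_\infty(\n)\ge c(\log n_1)/n_2-C$. Combining this with $\Lambda_\infty(\n)\ge c$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thalg}}

Here the constants may depend on $f$. Assume that $n_1\ge n_2=n$, and put $F=f^*$. Let $P_1,\dots,P_M$ be nonzero polynomials whose signs determine $U$, with $P_1=1-x_1$. Let $Z\subset\T^2$ be the zero set of $P_1^*\cdots P_M^*$, and let $\delta(t)$ be the distance from $t$ to $Z$ in the maximum norm. We need two facts.

(a) The set $Z$ is a finite union of points and rectifiable arcs. Hence, for $\eta\ge1/n$, the set $\{\delta\le\eta\}$ has measure at most $C\eta$ and contains at most $C\eta|X|$ points of $X$.

(b) The variation of $F$ on a segment of length $\ell$ is at most $C(1+\ell)$. Indeed, on a line each $P_i^*$ is an exponential sum with boundedly many terms and bounded frequencies. Such a sum either vanishes identically or has boundedly many zeros on a unit segment~\cite{Ti}.

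Let $h=F-AF$, where $A$ is taken with $\rr=0$ and the degrees $(n,n)$. Then $F-LF=h-Lh$, and (b) holds for $h$. The function $\one_U^*$ is locally constant off $Z$, and $\psi$ decreases rapidly. Hence
$$
|h(t)|\le C\big(n^{-1}+(1+n\delta(t))^{-2}\big).
$$
By (a), for $1\le D\le n$,
\begin{equation}\label{hbounds}
\|h\|_1+\|h\|_{\ell_1(X)}\le\frac Cn,\qquad\|h\one_{\delta>D/n}\|_{\ell_2(X)}^2\le\frac C{nD}.
\end{equation}
We claim that
\begin{equation}\label{tail}
\|\one_{\delta>2D/n}\,L^0h\|_2^2\le\frac C{nD},\qquad1\le D\le n.
\end{equation}

Take a smooth function $\Phi$ supported in $[-1,1]^2$ with $\Phi(0)=1$, and let $\Phi_D$ be the periodization of $\Phi(n_1t_1/D,n_2t_2/D)$. Let $\theta(\g)$ be the Fourier coefficients of $\Phi_D(t)\sum_{\g\in\G}e^{i\g\cdot t}$, and put
$$
L_Du=\sum_{\g\in\Z^2}\theta(\g)c_\g(u)e^{i\g\cdot t}.
$$
The value $L_Du(t)$ involves only nodes within distance $D/n$ of $t$. The coefficients $\widehat\Phi_D(\g)$ sum to $1$, and $\sum_{|\xi|\ge\eta}|\widehat\Phi_D(\g)|\le C(1+D\eta)^{-3}$. Therefore
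\begin{equation}\label{theta}
|\theta(\g)-\one_\G(\g)|\le C(1+D\dist(\xi,\partial\Omega))^{-3}.
\end{equation}
Bessel's inequality in $\ell_2(X)$, applied on each half-open unit square in the $\xi$-plane, gives
\begin{equation}\label{bessel}
\sum_{\g\in\Z^2}(1+|\xi|)^{-4}|c_\g(u)|^2\le C\|u\|_{\ell_2(X)}^2.
\end{equation}
Thus $\|L_Du\|_2\le C\|u\|_{\ell_2(X)}$. On the set $\{\delta>2D/n\}$ we have $L_Dh=L_D(h\one_{\delta>D/n})$. By~\eqref{hbounds}, the estimate~\eqref{tail} holds with $L_D$ in place of $L^0$.

To estimate $(L^0-L_D)h$, put $v_\pm=(\pi/n_1,\pm\pi/n_2)\in X$, $\varrho=1-1/D$, and
$$
R_\pm h=\frac1D\sum_{l=0}^\infty(-\varrho)^lh(\cdot+lv_\pm).
$$
Then $c_\g(h)=D(1+\varrho e^{i\pi(\xi_1\pm\xi_2)})c_\g(R_\pm h)$. At each point of $\partial\Omega$, one of the two numbers $1+e^{i\pi(\xi_1\pm\xi_2)}$ vanishes. Hence
$$
|c_\g(h)|\le C(1+D\dist(\xi,\partial\Omega))\max_\pm|c_\g(R_\pm h)|.
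$$
Together with~\eqref{theta} and~\eqref{bessel}, this yields
$$
\|(L^0-L_D)h\|_2^2\le C\max_\pm\|R_\pm h\|_{\ell_2(X)}^2\le C\|h\|_{\ell_1(X)}\max_\pm\|R_\pm h\|_\infty.
$$
By (b), $|\sum_{l<N}(-1)^lh(t+lv_\pm)|\le C(1+N/n)$ for all $N$. Abel summation then gives $\|R_\pm h\|_\infty\le CD^{-1}(1+D/n)\le C/D$. This proves~\eqref{tail}.

Now cover $\T^2$ by the set $\{\delta\le2/n\}$ and the sets $\{2D/n<\delta\le7D/n\}$, where $D\le n$ runs over the powers of $2$. On the first set we use $\|L^0h\|_2^2\le\|h\|_{\ell_2(X)}^2\le C/n$, and on the others we use~\eqref{tail}. By (a) and the Cauchy-Schwarz inequality, the integral of $|L^0h|$ over each of these sets is at most $C/n$. Their number is at most $C\log(n+1)$. In view of~\eqref{nyq} and~\eqref{hbounds}, the estimate is proved.

Finally, let $g=1$ and $U=\{x_2=1\}$. Then $F=0$ a.e., $\|F\|_{\ell_1(X)}=1/(2n)$, and $L^0F=(2n)^{-1}\sum_{|\nu|<n}e^{i\nu t_2}$. So the error has the order $n^{-1}\log n$ for large $n$.\qed

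\subsection{Final remarks}

The functions~\eqref{zero} vanish on the whole tensor product Chebyshev grid. Hence, for $p\ne1$, no method that uses only the values on this grid can improve the order in Theorem~\ref{thHK}, although ${\rm LC}_\n$ contains only a fraction of about $2^{1-d}$ of its points.

The proof of Theorem~\ref{thalg} uses the fact that the vectors $v_\pm$, which correspond to the normals to the sides of $\Omega$, belong to $X$. This fails for $d\ge3$, and we leave that case of Theorem~\ref{thalg} open.

\end{document}
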